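# Exponentially Slow Last-Iterate Convergence of Counterfactual Regret Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the last iterate of counterfactual regret minimization (CFR) with simultaneous updates in two-player zero-sum extensive-form games. We first show that the CFR decomposition destroys polynomial last-iterate rates. In an explicit game with $O(n)$ nodes and a unique, strict equilibrium, the duality gap is at least $1/64$ in some round later than $e^{n/32}$. This holds when the local learner is extragradient RM$^+$, smooth predictive RM$^+$, conceptual RM$^+$, extragradient or optimistic gradient. A variant of the game gives an exponential lower bound for RM$^+$, predictive RM$^+$ and the recent increasing-regret algorithms. We then prove that, with step sizes that do not depend on the payoffs, the three smoothed variants of RM$^+$ converge to a single Nash equilibrium in every game. No regularization and no assumption on the equilibria is needed. Their best iterate reaches gap $\epsilon$ in time polynomial in $1/\epsilon$ and the size of the game. Their last iterate does so in time that is also polynomial in a condition number, and our lower bound shows that this dependence is necessary.

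## 1 Introduction

Counterfactual regret minimization (Zinkevich et al., 2007) is the standard method for solving large zero-sum games of imperfect information. It places a separate learner at each information set, usually a variant of Regret Matching$^+$ (RM$^+$). Its classical guarantee concerns the average strategy, but practitioners often deploy the current one. This was done for limit poker (Bowling et al., 2015) and for Fog of War chess (Zhang and Sandholm, 2025). It is therefore important to know whether the current strategy converges, and how long one must wait before it can be trusted.

Matrix games are by now fairly well understood. Extragradient (EG) and optimistic gradient (OG) have an $O(1/\sqrt t)$ last-iterate rate whose constant is polynomial in the dimension (Cai et al., 2022). Optimistic multiplicative weights has no such rate, which Cai et al. (2024) attribute to its failure to forget the past. For regret matching, Cai et al. (2025a) proved that Extragradient RM$^+$ (ExRM$^+$) and Smooth Predictive RM$^+$ (SPRM$^+$) converge in iterates and have a polynomial best-iterate rate. Related results for scale-invariant and alternating variants have followed (Zhang et al., 2025; Sullins and Kash, 2026; Nguyen et al., 2026).

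Cai et al. (2025a) asked whether their results carry over to extensive-form games through CFR. Existing answers change the method or restrict the game. Lee et al. (2021) run optimistic mirror descent on the whole strategy polytope. Liu et al. (2023) and Meng et al. (2023) apply CFR to regularized, perturbed games. The closest results are those of Zhang et al. (2025) and Sullins and Kash (2026), who analyze CFR with increasing-regret learners when some equilibrium reaches every information set. They obtain best-iterate rates with game-dependent constants, and Sullins and Kash also show that the gap tends to zero. To our knowledge, it was open whether unregularized CFR with forgetful local learners has a polynomial last-iterate rate.

Let $N$ be the total number of actions over all information sets. We prove the following **main results**.

1. **An exponential lower bound.** CFR can have constant duality gap after $2^{\Omega(N)}$ rounds. This holds for the smoothed variants of RM$^+$, and for EG and OG, under any step sizes in $(0,1]$ with divergent sum (Theorem 1). It also holds for the scale-invariant variants (Theorem 2). On the same games, EG and OG applied to the sequence form have gap $\mathrm{poly}(N)/\sqrt t$ (Cai et al., 2022). The slowdown is thus caused by the decomposition, and forgetful local learners do not prevent it.

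2. **A uniform best-iterate rate.** In every game, CFR with a smoothed variant of RM$^+$ has best-iterate gap $O(N^2T^{-\beta})$, where $\beta$ is $1/9$ or $1/4$ depending on the variant (Theorem 3). The bound involves no reach probability and no condition number.

3. **Convergence of the iterates.** In every game, the same algorithms converge to a single equilibrium at rate $O(N^3\sqrt\kappa\,t^{-\beta/2})$, where $\kappa$ is the condition number of the game (Theorem 4).

For these algorithms, the best iterate therefore takes polynomial time and the last iterate takes exponential time in the worst case.

## 2 Preliminaries on CFR and Regret Matching$^+$

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $[\cdot]^+$ for the positive part, $\mathbf 1$ for the all-ones vector and $\Pi_K$ for the projection onto $K$. Constants in $O(\cdot)$ are absolute.

**Extensive-form games.** We consider finite two-player zero-sum games with perfect recall and payoffs in $[-1,1]$. The letter $I$ ranges over the information sets of both players, $A_I$ is the action set at $I$, and $N=\sum_I|A_I|$. A profile $b=(b_1,b_2)$ assigns a distribution $b_I$ on $A_I$ to each $I$. Let $\pi_I(b)$ be the probability that the owner of $I$ takes all of her own actions leading to $I$. The *sequence form* of $b$ is the vector with entries $\sigma(b)_{I,a}=\pi_I(b)b_I(a)$. These vectors form a polytope.

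Let $U$ be the expected payoff of player 1, and set
$$\Gamma(b,c)=U(c_1,b_2)-U(b_1,c_2),\qquad \mathrm{Gap}(b)=\max_c\Gamma(b,c).$$
Then $\Gamma(b,b)=0$, and $\Gamma(b,c)\ge0$ whenever $c$ is a Nash equilibrium. The function $\Gamma(b,c)$ is affine in $\sigma(b)$ with coefficients in $[-1,1]$, so
$$|\mathrm{Gap}(b)-\mathrm{Gap}(b')|\le\|\sigma(b)-\sigma(b')\|_1.\tag{1}$$

The *counterfactual utility* $u_I(b)(a)\in[-1,1]$ is a sum over the nodes of $I$. Each node contributes the probability that chance and the opponent play to it, times the owner's expected payoff when she takes $a$ there and play then follows $b$. The *counterfactual regret* is
$$r_I(b)=u_I(b)-\langle u_I(b),b_I\rangle\mathbf 1.$$

Let $\Delta_\ge=\{z\ge0:\|z\|_1\ge1\}$, and let $\mathcal Z_\ge$ be the product of these sets over all $I$. The map $g$ normalizes each block, $g(z)_I=z_I/\|z_I\|_1$, and sends a zero block to the uniform distribution. For nonzero nonnegative blocks,
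$$\|g(z)_I-g(z')_I\|_1\le 2\|z_I-z'_I\|_1/\|z'_I\|_1.\tag{2}$$

**Smoothed learners.** Start from the uniform profile $w^1=z^0$. For $t\ge1$, let
$$z^t=\Pi_{\mathcal Z_\ge}(w^t+\eta_tm^t),\qquad b^t=g(z^t),\qquad w^{t+1}=\Pi_{\mathcal Z_\ge}(w^t+\eta_tr^t),\tag{3}$$
where $r^t=r(b^t)$. We write $\hat b^t=g(w^t)$. All our results cover both $b^t$ and $\hat b^t$. The prediction $m^t$ selects one of three algorithms of Farina et al. (2023).

- **ExRM$^+$:** $m^t=r(\hat b^t)$.
- **SPRM$^+$:** $m^t=r(g(z^{t-1}))$.
- **Conceptual RM$^+$** with $k_t\ge 1$ inner steps: $m^t=r(g(\zeta_{k_t-1}))$, where $\zeta_0=w^t$ and $\zeta_{j+1}=\Pi_{\mathcal Z_\ge}(w^t+\eta_t r(g(\zeta_j)))$.

CFR with **EG** or **OG** is obtained from the first two by projecting onto the product of simplices instead of $\mathcal Z_\ge$. A *restart* of ExRM$^+$ or SPRM$^+$ (Cai et al., 2025a) replaces $w^{t+1}$ by $g(w^{t+1})$ and computes the next prediction at that point.

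**Scale-invariant learners.** These start in round $0$ from $w^0=m^0=0$ and have no step size. Again $r^t=r(b^t)$ and $\hat b^t=g(w^t)$.

- **RM$^+$** and **PRM$^+$** (Tammelin, 2014; Farina et al., 2021) use $b^t=g([w^t+m^t]^+)$ and $w^{t+1}=[w^t+r^t]^+$, with $m^t=0$ and $m^t=r^{t-1}$ respectively.
- **IR-PRM$^+$** and **IREG-PRM$^+$** (Zhang et al., 2025) use $m^t=r^{t-1}$ and $m^t=r(\hat b^t)$ respectively. At each $I$ they form $z=w_I^t+m_I^t-\lambda\mathbf 1$, with $\lambda$ chosen so that $\|[z]^+\|=\|w^t_I\|$. They play $b_I^t=g([z]^+)$ and set
$$w_I^{t+1}=[z+f]^+,\qquad f=r_I^t-m_I^t-\langle r_I^t-m_I^t,b_I^t\rangle\mathbf 1.$$
If $w_I^t=0$, they take $m_I^t=z=0$.

We use two standard lemmas, which are proved in Appendix A.

**Lemma 1.** *For all profiles $b$ and $c$:*

1. *$\Gamma(b,c)=\sum_I\pi_I(c)\langle r_I(b),c_I\rangle$.*
2. *$\|r(b)\|\le2\sqrt N$, and $r\circ g$ is $4N$-Lipschitz on $\mathcal Z_\ge$.*
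3. *With $d(b,c)=\sum_I\pi_I(c)\|b_I-c_I\|_1$, we have $\frac12d(b,c)\le\|\sigma(b)-\sigma(c)\|_1\le N\,d(b,c)$.*

**Lemma 2.** *Let $K$ be $\Delta_\ge$ or the nonnegative orthant. Let $w\in K$, $z=\Pi_K(w+\eta m)$ and $w'=\Pi_K(w+\eta r)$, and suppose $\langle r,z\rangle=0$. Put $\delta=\|z-w\|+\|w'-z\|$. Then for every $p\in K$,*
$$\|w'-p\|^2\le\|w-p\|^2-2\eta\langle r,p\rangle-\tfrac14\delta^2+2\eta^2\|r-m\|^2.$$
*If $K=\Delta_\ge$ and $\|w'\|_1>1$, this also holds for $p=0$.*

## 3 Exponential Lower Bounds for the Last Iterate

In this section we prove the following two theorems.

**Theorem 1 (Smoothed and gradient learners).** *For every $n\ge1$ there is a game with $N=4(n+1)$, $O(n)$ nodes and a unique Nash equilibrium for which the following holds. Run CFR with ExRM$^+$, SPRM$^+$, Conceptual RM$^+$, EG or OG. Allow any step sizes $\eta_t\in(0,1]$ with $\sum_t\eta_t=\infty$, and any restart times. Then there is a round $T>e^{n/32}$ in which both $b^T$ and $\hat b^T$ have gap at least $1/64$.*

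**Theorem 2 (Scale-invariant learners).** *For every $n\ge1$ there is a game with $N=4(n+2)$, $O(n)$ nodes and a unique Nash equilibrium for which the following holds. Run CFR with RM$^+$, PRM$^+$, IR-PRM$^+$ or IREG-PRM$^+$. Then there is a round $T>e^{n/256}$ in which both $b^T$ and $\hat b^T$ have gap at least $2^{-14}$.*

In particular, none of these algorithms has a last-iterate bound of the form $2^{o(N)}t^{-a}$, for any fixed $a>0$.

### 3.1 The Quitting Game

The *quitting game* with stakes $\gamma_1,\dots,\gamma_{n+1}\in(0,1]$ has $n+1$ stages. At stage $k$ the players simultaneously choose *quit* or *continue*.

- If both quit, the game ends with payoff $0$.
- If exactly one continues, the game ends and she wins $\gamma_k$.
- If both continue, play moves to the next stage. After the last stage the payoff is $0$.

Always continuing guarantees payoff $0$, and every other strategy loses against it. Hence the unique equilibrium is for both players to always continue, and it is strict. It has $\pi_I=1$ for all $I$. The game therefore satisfies the full-reach assumption mentioned in the introduction. By Lemma 1(1), it also satisfies the Minty condition used by Cai et al. (2025a).

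All our algorithms treat the two players identically, so they only evaluate symmetric profiles in this game. For such a profile, let $q_k$ be the probability of continuing at stage $k$. Put $X_k=q_1\cdots q_k$ and $X_0=1$. We list the actions in the order (quit, continue). The *advantage* at a stage is the counterfactual utility of continuing minus that of quitting.

**Lemma 3 (No feedback from later stages).** *At a symmetric profile, the advantage at stage $k$ is $\gamma_kX_{k-1}$, and the counterfactual regret is $\gamma_kX_{k-1}\,(-q_k,\,1-q_k)$. The gap is at least $2\gamma_{n+1}X_n(1-q_{n+1})$.*

*Proof.* The opponent reaches stage $k$ with probability $X_{k-1}$. By symmetry, the expected payoff from stage $k+1$ onward is zero. So continuing has counterfactual utility $X_{k-1}(1-q_k)\gamma_k$, and quitting has counterfactual utility $-X_{k-1}q_k\gamma_k$. This gives the first two claims. For the third, each player earns $\sum_k\gamma_kX_{k-1}(1-q_k)$ by switching to always continuing. ∎

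### 3.2 Steepening of the Reach Probability

By Lemma 3, large stakes deep in the tree have no effect on earlier stages. Each stage accumulates the reach probability it receives and multiplies that probability by its own response.

As an illustration, suppose that $X_{k-1}=(t/T)^j$ and that $q_k$ rises from $0$ to $1$ on $[0,T]$ in proportion to the integral of $X_{k-1}$. Then $X_k=(t/T)^{2j+1}$. After about $\log_2T$ stages, a rise that lasted $T$ rounds lasts only $O(1)$ rounds. The last stage is then reached with probability one before its learner has had time to react.

Delays that propagate along a chain also drive the lower bound of Li et al. (2023) for softmax policy gradient. There the delay grows along the chain, whereas here the chain makes one slow transition abrupt. The next lemma shows that this needs only two properties of the learner.

**Lemma 4 (Steepening).** *Let $0<\ell\le\frac12$, $L\ge1$ and $\mu=1-\ell/(8L)$. Set*
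$$\gamma_k=\ell\mu^{n-k}\quad(1\le k\le n),\qquad \gamma_{n+1}=\frac{\ell^2}{2L}.\tag{4}$$
*Let $\eta_t\in(0,1]$ have divergent sum. Given numbers $q_k^t\in[0,1]$, define*
$$X_k^t=q_1^t\cdots q_k^t,\qquad S_k(t)=\sum_{s=1}^{t-1}\eta_sX_k^s,\qquad G_k(t)=\gamma_kS_{k-1}(t).$$
*Suppose that for all $k$ and $t\ge 1$,*
$$G_k(t)\le\ell\ \Rightarrow\ q_k^t\le\tfrac34,\qquad\qquad G_k(t)\ge L\ \Rightarrow\ q_k^t=1.\tag{5}$$
*Then there is a round $T>L/\gamma_1$ with $G_k(T)\ge L$ for all $k\le n$ and $G_{n+1}(T)\le\ell$.*

*Proof.* Each $G_k$ starts at $0$, is nondecreasing, and grows by at most $\gamma_k\le\ell$ per round. Let $T_k$ be the first round in which $G_1,\dots,G_k$ are all at least $L$. It is finite by induction on $k$, since $X_{k-1}^t=1$ for all large $t$ and $\sum\eta_t=\infty$. Moreover $T_n\ge\dots\ge T_1>L/\gamma_1$.

We claim that $G_k(T_k)\le2L$ for all $k\le n$. For $k=1$ we have $G_1(T_1)\le L+\ell$.

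Suppose the claim holds for $k$. Let $t_0\le T_k$ be the first round with $G_k(t_0)>\ell$. By (5), $q_k^s\le\frac34$ for all $s<t_0$. Therefore
$$G_k(T_k)-\gamma_kS_k(T_k)=\gamma_k\sum_{s<T_k}\eta_sX_{k-1}^s(1-q_k^s)\ \ge\ \tfrac14G_k(t_0)\ >\ \frac\ell4,$$
and so
$$\gamma_kS_k(T_k)\le2L-\frac\ell4=2L\mu.\tag{6}$$

If $k<n$, then $\gamma_{k+1}=\gamma_k/\mu$, so (6) gives $G_{k+1}(T_k)\le2L$. This is the claim for $k+1$ when $T_{k+1}=T_k$. Otherwise $T_{k+1}$ is the first round in which $G_{k+1}\ge L$, and then $G_{k+1}(T_{k+1})\le L+\ell\le 2L$. The claim follows.

Take $T=T_n$. Since $\gamma_n=\ell$, inequality (6) for $k=n$ gives $S_n(T)\le2L/\ell$. Hence $G_{n+1}(T)\le\ell$. ∎

### 3.3 Lower Bound for the Smoothed Learners

It remains to verify (5). Call a vector in $\mathbb R^2$ *regular* if it equals $(1-p,p)$ with $\frac12\le p<1$, or equals $(0,\rho)$ with $\rho\ge1$. In the second case put $p=1$. In both cases $p$ is the probability of continuing.

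**Lemma 5.** *Let $w$ be regular with probability $p$. Let $f=a(-x,1-x)$ with $a\ge0$ and $x\in[\frac12,1]$. Then $\Pi_{\Delta_\ge}(w+f)$ is regular with probability $\min\{1,p+a/2\}$.*

*Proof.* A feasible point $[w+f+\lambda\mathbf 1]^+$ is the projection if either $\lambda=0$, or $\lambda>0$ and its coordinates sum to one.

- If $w=(0,\rho)$, take $\lambda=0$.
- If $w=(1-p,p)$ and $p+a/2<1$, take $\lambda=a(x-\frac12)$. This gives $(1-p-\frac a2,\ p+\frac a2)$.
- If $w=(1-p,p)$ and $p+a/2\ge1$, take $\lambda=[1-p-a(1-x)]^+$. Then $\lambda\le a(x-\frac12)$, so the first coordinate is zero. The second is at least one, with equality if $\lambda>0$. ∎

*Proof of Theorem 1.* Use the quitting game with the stakes (4) for $\ell=\frac14$ and $L=1$. That is,
$$\gamma_k=\tfrac14\left(\tfrac{31}{32}\right)^{n-k}\quad(k\le n),\qquad\gamma_{n+1}=\tfrac1{32}.$$

By induction using Lemmas 3 and 5, every point generated by (3) is symmetric and has regular blocks. This includes the inner points $\zeta_j$. Consequently, at stage $k$ both $\eta_tm^t$ and $\eta_tr^t$ have the form required in Lemma 5, with $a\le\eta_t\gamma_k$. For $\eta_tr^t$ we have exactly $a=\eta_t\gamma_kX_{k-1}^t$. A restart preserves regularity and does not change any probability.

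Let $p_k^t$ and $q_k^t$ be the probabilities of continuing in $\hat b^t$ and $b^t$. Lemma 5 gives
$$p_k^t=\min\Big\{1,\frac{1+G_k(t)}2\Big\},\qquad p_k^t\le q_k^t\le p_k^t+\frac18.\tag{7}$$
Projection onto the simplex also sends $p$ to $\min\{1,p+a/2\}$, so (7) holds for EG and OG as well.

Now (7) implies (5). Lemma 4 provides a round $T>1/\gamma_1\ge(32/31)^n\ge e^{n/32}$. In that round $p_k^T=q_k^T=1$ for $k\le n$, and $p_{n+1}^T\le q_{n+1}^T\le\frac34$. By Lemma 3, both gaps are at least $2\cdot\frac1{32}\cdot\frac14=\frac1{64}$. ∎

A scale-invariant learner solves the quitting game in one round, because it reacts fully to an arbitrarily small first signal. To prove Theorem 2 we add a dominated opening move. It is played only in the initial round, and it gives every learner a regret vector of prescribed size. The proof is in Appendix B.

## 4 Convergence Properties of the Smoothed Learners

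We now consider an arbitrary game. Throughout this section we run (3) without restarts, with step sizes $\eta_t=t^{-\alpha}/(8N)$, in one of two settings:

- ExRM$^+$ or SPRM$^+$ with $\alpha=5/18$;
- Conceptual RM$^+$ with $\alpha=0$ and $k_t=1+\lceil\log_2t\rceil$.

Let $\beta=(1-2\alpha)/4$. Thus $\beta=1/9$ in the first setting and $\beta=1/4$ in the second. Theorem 1 applies to both. Write
$$e^t=2\eta_t^2\|r^t-m^t\|^2,\qquad\delta_I^t=\|z_I^t-w_I^t\|+\|w_I^{t+1}-z_I^t\|.$$
Since $\langle r_I^t,z_I^t\rangle=0$, Lemma 2 applies at each information set. Its error terms sum to $e^t$ over all $I$.

**Lemma 6.** *For all $s\ge1$ we have $\sum_{t\ge s}e^t\le10s^{-\beta}$. For all $I$ and $t$ we have $\|w_I^t\|^2\le11$.*

*Proof.* Projections are nonexpansive. By Lemma 1(2), both $\|z^t-w^t\|$ and $\|w^{t+1}-w^t\|$ are at most $2\sqrt N\eta_t$. For $t\ge2$ it follows that
$$\|z^t-z^{t-1}\|\le2\sqrt N(\eta_t+2\eta_{t-1})\le8\sqrt N\eta_t,$$
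and the final bound also holds for $t=1$. So for ExRM$^+$ and SPRM$^+$,
$$e^t\le2\eta_t^2\big(32N^{3/2}\eta_t\big)^2\le t^{-10/9}.$$

For Conceptual RM$^+$, the inner map is a contraction with factor $4N\eta_t=\frac12$, and $z^t=\zeta_{k_t}$. Hence $\|r^t-m^t\|\le2^{1-k_t}\sqrt N$ and $e^t\le t^{-2}$. Summing proves the first claim in both settings.

If $\|w_I^{t+1}\|_1=1$, then $\|w_I^{t+1}\|^2\le1$. Otherwise Lemma 2 with $p=0$ gives $\|w_I^{t+1}\|^2\le\|w_I^t\|^2+e^t$. The second claim follows because $\|w^1_I\|^2\le1$ and $\sum_te^t\le10$. ∎

### 4.1 Best-Iterate Convergence Rate

Zhang et al. (2025) weight the local regret bounds by the reach probabilities of an equilibrium. These weights can be tiny or zero, and then they say little about how the learners move. We use the reach probabilities of the algorithm's own average strategy instead. An information set then has small weight only if it is rarely reached, in which case its movement has little effect on the sequence form. The underlying idea of bounding movement through the nonnegativity of total regret is due to Anagnostides et al. (2022).

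For an interval $J$ of rounds, let $H_J=\sum_{t\in J}\eta_t$. Let $\bar b_J$ be a profile with $\sigma(\bar b_J)=H_J^{-1}\sum_{t\in J}\eta_t\sigma(b^t)$.

**Lemma 7.** *For every interval $J$,*
$$\mathrm{Gap}(\bar b_J)\le\frac{11N}{H_J}\qquad\text{and}\qquad\sum_I\pi_I(\bar b_J)\sum_{t\in J}(\delta_I^t)^2\le88N.$$

*Proof.* Fix a profile $c$. Apply Lemma 2 with $p=c_I$, multiply by $\pi_I(c)$, and sum over $I$ and $t\in J$. Since $w_I^t$ and $c_I$ are nonnegative, Lemma 6 gives $\|w_I^t-c_I\|^2\le12$. Using Lemma 1(1) and the fact that $\Gamma(b,c)$ is affine in $\sigma(b)$, we obtain
$$2H_J\,\Gamma(\bar b_J,c)+\frac14\sum_I\pi_I(c)\sum_{t\in J}(\delta_I^t)^2\le12N+10\le22N.$$
Maximizing $\Gamma(\bar b_J,c)$ over $c$ gives the first bound. Taking $c=\bar b_J$ gives the second. ∎

Let $v_t=\|\sigma(\hat b^t)-\sigma(b^t)\|_1+\|\sigma(\hat b^{t+1})-\sigma(b^t)\|_1$ be the distance travelled in round $t$.

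**Lemma 8 (Path length).** *For every $T\ge1$, $\sum_{t=T}^{2T-1}v_t\le27N^2\sqrt T$.*

*Proof.* Lemma 1(3) with $c=b^t$, together with (2), gives
$$v_t\le2N\sum_I\sqrt{|A_I|}\,\pi_I(b^t)\,\delta_I^t.$$
Let $J=[T,2T)$ and $M_I=\sum_{t\in J}(\delta_I^t)^2$. Each $\pi_I$ is either a coordinate of $\sigma$ or the constant one. The step sizes in $J$ differ by a factor of at most two. Hence
$$\sum_{t\in J}\pi_I(b^t)^2\le\sum_{t\in J}\pi_I(b^t)\le2T\,\pi_I(\bar b_J).$$
Apply Cauchy–Schwarz over $t$, then over $I$, and use Lemma 7:
$$\sum_{t\in J}v_t\le2N\sum_I\sqrt{2T|A_I|\,\pi_I(\bar b_J)M_I}\le2N\sqrt{2T\cdot N\cdot88N}\le27N^2\sqrt T.\qquad∎$$

**Theorem 3 (Best-iterate and random-iterate rate).** *In every game and for every $T\ge1$,*
$$\frac1T\sum_{t=T}^{2T-1}\big(\mathrm{Gap}(b^t)+\mathrm{Gap}(\hat b^t)\big)=O\big(N^2T^{-\beta}\big).$$

*Proof.* Let $\tau=\lceil T^{\alpha+\beta}\rceil\le T$. Split $[T,2T)$ into intervals $W$ whose lengths lie between $\tau$ and $2\tau$. For $t\in W$, both $\sigma(b^t)$ and $\sigma(\hat b^t)$ lie within $\ell_1$-distance $\sum_{s\in W}v_s$ of $\sigma(\bar b_W)$. By (1) and Lemma 7, each of the two gaps is at most
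$$\frac{88N^2(2T)^\alpha}{\tau}+\sum_{s\in W}v_s.$$
Averaging over $t$ and applying Lemma 8 gives the bound $O(N^2T^\alpha/\tau+N^2\tau/\sqrt T)$. Both terms are $O(N^2T^{-\beta})$, because $\alpha+2\beta=\frac12$. ∎

### 4.2 Convergence of the Iterates

The *condition number* of the game is the least $\kappa\ge1$ such that
$$\min_{c\text{ Nash}}\|\sigma(b)-\sigma(c)\|_1\le\kappa\,\mathrm{Gap}(b)\quad\text{for all }b.$$
This is the usual metric subregularity constant (Gilpin et al., 2012; Wei et al., 2021). The epigraph of the gap in sequence form is a polyhedron, and each point of the graph is a convex combination of its vertices. Hence $\kappa\le\max\{1,N/\theta\}$, where $\theta$ is the least positive gap at a vertex. In particular $\kappa$ is finite, and $\kappa\le2^{\mathrm{poly}(B)}$ for a rational game described by $B$ bits.

Cai et al. (2025a) compare the iterates with a multiple of an equilibrium. We allow a different multiple at each information set, chosen to match the state in one good round.

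**Theorem 4 (Last-iterate convergence).** *In every game there is a Nash equilibrium $b^\star$ such that, for all $t\ge 1$,*
$$\|\sigma(b^t)-\sigma(b^\star)\|_1+\|\sigma(\hat b^t)-\sigma(b^\star)\|_1=O\big(N^3\sqrt\kappa\;t^{-\beta/2}\big).$$
*The same bound holds for $\mathrm{Gap}(b^t)$ and $\mathrm{Gap}(\hat b^t)$.*

*Proof.* Fix $T\ge1$. By Theorem 3, there are a round $s\in[T,2T)$ and an equilibrium $c$ with
$$\|\sigma(\hat b^s)-\sigma(c)\|_1=O(\kappa N^2T^{-\beta}).$$
Let $R_I=\|w_I^s\|_1$, which lies in $[1,\sqrt{11N}]$ by Lemma 6. Define
$$\Psi(y)=\sum_I\frac{\pi_I(c)}{R_I}\,\|y_I-R_Ic_I\|^2.$$
Since $w_I^s=R_I\hat b_I^s$, Lemma 1(3) gives
$$\Psi(w^s)\le\sqrt{11N}\,d(\hat b^s,c)=O(\kappa N^{5/2}T^{-\beta}).$$

Apply Lemma 2 with $p=R_Ic_I$, multiply by $\pi_I(c)/R_I\le1$, and sum over $I$. By Lemma 1(1),
$$\Psi(w^{t+1})+\frac14\sum_I\frac{\pi_I(c)}{R_I}(\delta_I^t)^2\le\Psi(w^t)-2\eta_t\Gamma(b^t,c)+e^t\le\Psi(w^t)+e^t.$$
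Put $\Lambda=\Psi(w^s)+10s^{-\beta}$. For every $t\ge s$, Lemma 6 then gives
$$\Psi(w^t)\le\Lambda\qquad\text{and}\qquad\sum_I\frac{\pi_I(c)}{R_I}(\delta_I^t)^2\le4\Lambda.$$
By the triangle inequality, $\Psi(z^t)\le9\Lambda$.

Let $y$ be $w^t$ or $z^t$ with $t\ge s$. Lemma 1(3), inequality (2) and Cauchy–Schwarz give
$$\|\sigma(g(y))-\sigma(c)\|_1\le2N\sum_I\frac{\pi_I(c)}{R_I}\sqrt{|A_I|}\,\|y_I-R_Ic_I\|\le2N^{3/2}\sqrt{\Psi(y)}=O\big(N^3\sqrt\kappa\,T^{-\beta/2}\big).$$

Thus all $\sigma(b^t)$ and $\sigma(\hat b^t)$ with $t\ge2T$ lie in one ball of this radius, centered at an equilibrium. Since $T$ is arbitrary, the two sequences are Cauchy and have a common limit. The limit is an equilibrium, because the equilibrium set is closed, and it lies in each of these balls. Taking $T=\lfloor t/2\rfloor$ proves the distance bound for $t\ge2$, and the case $t=1$ is trivial. The gap bound follows from (1). ∎

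**Tightness.** Theorem 4 shows that the gap stays below $\epsilon$ after $\mathrm{poly}(N,\kappa,1/\epsilon)$ rounds. A polynomial dependence on $\kappa$ is necessary.

To see this, take the game of Theorem 1 and any profile $b$. Let $P$ be the sum, over the two players, of the probability that the player's strategy quits at some stage. Then $\mathrm{Gap}(b)\ge P\min_k\gamma_k\ge P\gamma_1/8$, and the distance to equilibrium is at most $NP$. So $\kappa\le8N/\gamma_1$. The bad round satisfies $T>1/\gamma_1\ge\kappa/(8N)$, while $N=O(\log T)$.

That game is described by $O(n^2)$ bits, so we obtain the following separation. Cai et al. (2025b) proved a separation in the same spirit for optimistic multiplicative weights in $2\times2$ games.

**Corollary 1.** *Fix $0<\epsilon<1/64$ and one of the algorithms of this section. On games described by $B$ bits, some iterate has gap at most $\epsilon$ within $\mathrm{poly}(N)$ rounds. The worst-case number of rounds until the gap stays at most $\epsilon$ is $2^{B^{\Theta(1)}}$.*

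## 5 Conclusions

With suitable step sizes, the smoothed variants of RM$^+$ keep both their convergence in iterates and a polynomial best-iterate rate when they are used inside CFR. Their last iterate can nevertheless have constant gap after exponentially many rounds. The same lower bound holds for the scale-invariant variants, and even for EG and OG, which have polynomial last-iterate rates in matrix games.

Our results leave several cases open. The lower bounds use the exact symmetry of simultaneous updates, so they do not cover alternation. They also use deep trees, so they do not decide whether ExRM$^+$ and SPRM$^+$ have a polynomial last-iterate rate in matrix games. The upper bounds for these two algorithms use decreasing step sizes, and we do not know whether a constant step size independent of the payoffs suffices. Finally, we do not claim that the exponents $\beta$ are optimal.

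## A Proofs for Section 2

*Proof of Lemma 1.* Part 1 is the decomposition behind CFR (Zinkevich et al., 2007). Fix one player, and fix the opponent's strategy as in $b$. Let $\phi_{I,a}$ be the coefficient of the sequence $(I,a)$ in the player's expected payoff, and let $V_I=\langle u_I(b),b_I\rangle$. Then
$$u_I(b)(a)=\phi_{I,a}+\sum_{I'}V_{I'},$$
where $I'$ ranges over her information sets that directly follow $(I,a)$. Each such $I'$ has $\pi_{I'}(c)=\sigma(c)_{I,a}$. Summing over her information sets therefore gives
$$\sum_I\pi_I(c)\big(\langle u_I(b),c_I\rangle-V_I\big)=\sum_{I,a}\sigma(c)_{I,a}\phi_{I,a}-\sum_{I\text{ initial}}V_I.$$
The left side vanishes for $c=b$. So the right side is her gain from deviating from $b$ to $c$. Adding the gains of the two players gives $\Gamma(b,c)$.

For part 2, each coordinate of $r(b)$ is bounded by $2$ in absolute value. By perfect recall it is affine in each block $b_I$ separately. It is therefore $2$-Lipschitz in $\|\cdot\|_1$. By (2),
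$$\|r(g(z))-r(g(z'))\|\le4\sqrt N\|z-z'\|_1\le4N\|z-z'\|.$$

For part 3, each coordinate of $\sigma$ is a product of action probabilities along a path. Telescoping the difference of two such products bounds it by $d(b,c)$. There are $N$ coordinates, which gives the upper bound. For the lower bound, write
$$\pi_I(c)(b_I-c_I)=(\pi_I(c)-\pi_I(b))\,b_I+\sigma(b)_I-\sigma(c)_I,$$
and note that $|\pi_I(c)-\pi_I(b)|\le\|\sigma(b)_I-\sigma(c)_I\|_1$. ∎

*Proof of Lemma 2.* This is the standard estimate for optimistic mirror descent (Rakhlin and Sridharan, 2013). The optimality conditions of the two projections give
$$2\eta\langle r,p-w'\rangle\le\|w-p\|^2-\|w'-p\|^2-\|w'-w\|^2,$$
$$2\eta\langle m,w'-z\rangle\le\|w'-w\|^2-\|w'-z\|^2-\|z-w\|^2.$$
Young's inequality gives
$$2\eta\langle r-m,w'-z\rangle\le2\eta^2\|r-m\|^2+\tfrac12\|w'-z\|^2.$$
Add the three inequalities, and use $\langle r,z\rangle=0$ and $\delta^2\le2\|z-w\|^2+2\|w'-z\|^2$.

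If $K=\Delta_\ge$ and $\|w'\|_1>1$, then $w'$ is also the projection of $w+\eta r$ onto the orthant. The first inequality then holds for $p=0$ as well. ∎

## B Proof of Theorem 2

**The game.** Take the numbers $\gamma_k$ from (4) with $\ell=\frac18$ and $L=4$. Then $\mu=\frac{255}{256}$ and $\gamma_{n+1}=2^{-9}$. Let $\rho_k=\frac1{16n}$ for $k\le n$, and let $\rho_{n+1}=\frac1{16}$.

At stage $0$, each player privately chooses *resign* or *enter*.

- If both resign, the payoff is $0$.
- If both enter, they play the quitting game with stakes $\rho_k\gamma_k$.
- If only one enters, she goes through the stages alone. She uses the same information sets, so she cannot distinguish a resigned opponent from one who keeps continuing. She wins $h_k$ if she quits at stage $k$, and $h_{n+2}$ if she never quits.

Set $h_{n+2}=\bar h_{n+2}=\frac14$. For $k=n+1,\dots,1$, set
$$h_k=\bar h_{k+1}+4\rho_k+2^{1-k}\rho_k\gamma_k,\qquad\bar h_k=\tfrac12(h_k+\bar h_{k+1}).$$
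Thus $\bar h_k$ is the expected prize of a lone player who plays uniformly from stage $k$. All prizes lie between $\frac14$ and $\frac14+5\sum_k\rho_k=\frac78$. Entering and always continuing guarantees $0$, and every other strategy loses against it. So this strategy forms the unique equilibrium.

**An absorbing state.** Consider a two-action learner in state $(0,\rho)$ with $\rho>0$. Suppose its advantage $a$ and its predicted advantage $\nu$ are nonnegative. Then it plays the second action and keeps its state. This is immediate for RM$^+$ and PRM$^+$. For the increasing-regret learners it follows from $z=(-\nu,\rho)$ and $f=(\nu-a,0)$.

**The initial round.** At any symmetric profile, the advantage of entering equals the expected prize of a lone player, which is positive. After round $0$ the stage-$0$ learners are therefore in an absorbing state. Both players enter in all rounds $t\ge1$.

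Play in round $0$ is uniform, so the advantage at stage $k\ge1$ is
$$2^{-k}\rho_k\gamma_k+\tfrac12(\bar h_{k+1}-h_k)=-2\rho_k.$$
Hence the state at that stage is $w^1=(\rho_k,0)$.

PRM$^+$ and IR-PRM$^+$ use this negative advantage as their prediction in round $1$. They then quit with probability one and move to the state $(\rho_k,a)$, where $a\ge 0$ is the advantage in round $1$. A zero prediction has exactly the same effect, so we may treat this prediction as zero.

**Later rounds.** Fix a stage $k\ge1$, and divide its state and utilities by $\rho_k$. This does not change its play. The learner now starts from $w^1=(1,0)$. By Lemma 3, its advantage in round $t\ge1$ is $a_t=\gamma_kX_{k-1}^t\in[0,\frac18]$. Write $G(t)=\sum_{s=1}^{t-1}a_s$. This is $G_k(t)$ in Lemma 4 with $\eta_t=1$.

Let $\nu_t\in[0,\frac18]$ be the predicted advantage. The increasing-regret learners are unaffected by adding a multiple of $\mathbf 1$ to the prediction. Writing $q$ for the probability of continuing, their step is therefore
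$$z=w^t+(-\lambda,\ \nu_t-\lambda),\qquad f=(a_t-\nu_t)(-q,\ 1-q).\tag{8}$$
The norm condition forces $0\le\lambda\le\nu_t$. In particular, the prediction can only raise the probability of continuing. Applying this at the earlier stages shows that $\nu_t\le a_t$ for IREG-PRM$^+$. For the other learners, $\nu_t$ is $0$ or $a_{t-1}$, with $\nu_1=0$. In all cases,
$$\sum_{s=1}^{t-1}(a_s+\nu_s)\le2G(t).\tag{9}$$

We now verify the two implications in (5), for both $b^t$ and $\hat b^t$.

*Suppose $G(t)\le\frac18$.* The update in round $s$ changes each coordinate of $w$ by at most $a_s+\nu_s$. This is clear for RM$^+$ and PRM$^+$, and follows from (8) for the other two. The prediction in round $t$ changes each coordinate by at most $\nu_t$. By (9), both $w^t$ and the vector that is normalized to give $b^t$ lie within $2G(t)+\frac18\le\frac38$ of $(1,0)$ in each coordinate. So the probability of continuing is at most $\frac38$.

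*Suppose $G(t)\ge4$.* We first show that
$$\|w^{s+1}\|^2\le\|w^s\|^2+2(a_s+\nu_s)^2.$$
For RM$^+$ and PRM$^+$ this is Lemma 2 on the orthant with $p=0$. For the other two learners, $f$ is orthogonal to $[z]^+$, so
$$\|w^{s+1}\|^2\le\|[z]^++f\|^2=\|w^s\|^2+\|f\|^2,$$
and $\|f\|\le|a_s-\nu_s|$. Since $a_s+\nu_s\le\frac14$, summing and using (9) gives $\|w^t\|^2\le1+G(t)$.

Let $D_s$ be the second coordinate of $w^s$ minus the first, so that $D_1=-1$. Before clipping, the update in round $s$ adds exactly $a_s$ to this difference. Clipping the second coordinate can only increase it. If the first coordinate were positive in all rounds up to $t$, we would therefore have
$$G(t)-1\le D_t\le\sqrt{1+G(t)}.$$
This forces $G(t)\le3$, a contradiction. So the first coordinate of $w^s$ is zero for some $s\le t$.

The state $w^s$ is nonzero. For RM$^+$ and PRM$^+$, the state stays at $(1,0)$ until the first round with positive advantage. The second coordinate then becomes positive and never decreases. For the increasing-regret learners, $\langle[z+f]^+,[z]^+\rangle\ge\|[z]^+\|^2$, so the norm never decreases. Thus $w^s$ is absorbing, and the learner continues with probability one in round $t$.

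**Conclusion.** Lemma 4 now gives a round $T>4/\gamma_1\ge(256/255)^n\ge e^{n/256}$. In both $b^T$ and $\hat b^T$, the players enter, continue through stages $1,\dots,n$, and quit at stage $n+1$ with probability at least $\frac14$. By Lemma 3, both gaps are at least $2\rho_{n+1}\gamma_{n+1}\cdot\frac14=2^{-14}$. ∎
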